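\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{examp}{Example}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\unf}{\mathrm{unf}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\KL}{\mathrm{KL}}
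\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Optimal bounds for the martingale regularity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal bound in the abstract $L_p$ regularity lemma of Dodos, Kanellopoulos and Karageorgos. For $\ell$ random variables, error $\sigma$ and growth function $F$, it is an iterate of $n\mapsto\Theta\big(F(F(n))^2\big)$. The number of iterations is exactly $\ell(\lceil\sigma^{-2}\rceil-1)$ if $p=2$, and $(1+o(1))\,\ell\sigma^{-2}/(p-1)$ if $1<p<2$. We obtain equally precise results for $p>2$ and for errors measured in $L_1$. We also show that the strong regularity lemma for $[0,1]$-valued graphons, with $L_1$ error $\ee$ and polynomial growth function, requires a tower of height $(1+o(1))/(2\pi\ee^2)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{1.1}

The purpose of this paper is to find the true bound in the regularity lemma of Dodos, Kanellopoulos and Karageorgos \cite[Theorem 3.1]{DKK}, which extends Tao's probabilistic regularity lemma \cite{Tao} from $L_2$ to $L_p$ for $1<p\le2$. That result splits a random variable into a step function of complexity $N$, an error of norm at most $\sigma$, and a remainder whose uniformity is prescribed by a growth function $F$ of $N$. The bound for $N$ in \cite{DKK} comes from two nested recursions on $F$. We show that one recursion suffices and, more importantly, we prove a lower bound which matches both the function being iterated and the number of iterations. For instance, when $F$ is a polynomial, the bound in \cite{DKK} is of tower type while the truth is doubly exponential. The precise statement is Theorem \ref{t:main}. We first describe its mechanism in a familiar setting.

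\subsection*{1.2}

Let $W$ be a $[0,1]$-valued graphon. By the strong regularity lemma of Lov\'asz and Szegedy \cite{LS}, there are a partition $\calr$ of bounded size and a $[0,1]$-valued graphon $U$ such that
\begin{equation}\label{e:model}
\|W-U\|_{L_1}\le\ee \quad\text{and}\quad \|U-U_\calr\|_\square\le\ee/|\calr|^2,
\end{equation}
where $U_\calr$ is obtained by averaging $U$ over the products of cells of $\calr$. One proves this by applying the weak regularity lemma \cite{FK} repeatedly, at the cost of one exponential per round. How many rounds are needed?

A round fails if the new conditional expectation of $W$ is at $L_1$ distance more than $\ee$ from all step functions on the old partition. By duality, each failure yields a function $\psi_i$ with $|\psi_i|\le1$ and $\ave(W\psi_i)>\ee$, and these functions form a martingale difference sequence. Their sum is dominated, in the convex order, by a sum $Z_n$ of $n$ independent random signs. Hence $n$ failures force
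\[ \ee n<\ave\max\{Z_n,0\}\sim\sqrt{n/(2\pi)}. \]
Our main point is that nothing is lost in this argument. \emph{Every} such system $(W,\psi_1,\dots,\psi_n)$ can be planted in a graphon so that the cut norm detects $\psi_i$ long before a partition is able to resolve it. As a result, the optimal bound for $|\calr|$ in \eqref{e:model} is a tower of twos of height $(1+o(1))/(2\pi\ee^2)$; see Corollary \ref{c:tower}.

\subsection*{1.3}

Our upper bounds follow the standard scheme of iterating weak regularity (see \cite{Tao,LS,CF}), combined with the $L_p$ increment argument of \cite{DKK}. A recent general framework for upper bounds in $L_2$ is due to Carenini and Franchi \cite{CaF}.

Lower bounds built from structures at rapidly increasing scales originate with Gowers \cite{Go}, and ours are of this kind. Conlon and Fox \cite{CF} proved that weak regularity requires $2^{\Omega(\ee^{-2})}$ parts. They also gave a wowzer-type lower bound, with the right order of the number of iterations, for the strong regularity lemma of Alon, Fischer, Krivelevich and Szegedy; see also \cite{KS}, and \cite{MS} for a sparse regular approximation lemma. Closest to our work is that of Fox and Lov\'asz \cite{FL}, who used a random walk of edge weights to place the tower height in Szemer\'edi's lemma between $10^{-26}\ee^{-2}$ and $2+\ee^{-2}/16$.

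These results concern bounded functions and vertex partitions, and they determine the number of iterations at best up to a constant factor. Two new issues arise here. First, no constant factor may be lost. Second, the lemma in \cite{DKK} allows partitions into arbitrary rectangles, which can be far smaller than those coming from vertex partitions. We handle them with a dimension-free Gaussian inequality (Lemma \ref{l:gauss}).

\subsection*{1.4}

We write $\nn=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$. The $n$-th iterate of a map $G$ is $G^{(n)}$, the exponent conjugate to $p$ is $p'$, and $p_0=\min\{p,2\}$. A \emph{growth function} is a nondecreasing map $F\colon\nn\to\nn$ with $F(n)\ge n+1$. The algebra generated by a finite partition $\calp$ is $\cala_\calp$. By $\zeta_1,\zeta_2,\dots$ we denote independent uniform signs, $Z_n=\zeta_1+\dots+\zeta_n$, and $\Gamma$ is a standard normal variable. Throughout,
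\[ 1<p\le\infty,\qquad 1\le r\le p,\qquad r<\infty,\qquad 0<\sigma\le1. \]
Random variables will lie in the unit ball of $L_p$ and errors will be measured in $L_r$. The setting of \cite{DKK} is $r=p\le2$.

\section{Semirings and ladders}

Following \cite{DKK}, a family $\cals$ of subsets of $\Omega$ is a \emph{$k$-semiring} if it contains $\emptyset$ and $\Omega$, it is closed under intersections, and the difference of any two members is a disjoint union of at most $k$ members. If $\cals$ consists of events, we set $\|f\|_\cals=\sup_{S\in\cals}|\ave(f\mathbf 1_S)|$. The measurable rectangles of a product of two spaces form a $k$-semiring for every $k\ge2$, and the corresponding norm is the \emph{cut norm} $\|\cdot\|_\square$.

The following notion records the failures of a regularization procedure.

\begin{defn}\label{d:ladder}
A \emph{$\sigma$-ladder of length $n$} is a tuple $(f,\psi_1,\dots,\psi_n)$ of random variables on a finite probability space such that for every $i\in[n]$,
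\begin{enumerate}
\item[(L1)] $\ave(\psi_i\,|\,\psi_1,\dots,\psi_{i-1})=0$,
\item[(L2)] $\|f\|_{L_p}\le1$ and $\|\psi_i\|_{L_{r'}}\le1$,
\item[(L3)] $\ave(f\psi_i)>\sigma$.
\end{enumerate}
Numbers $1\le B_1\le\dots\le B_n$ are \emph{weights} for the ladder if $|f|\le B_1$, $|\psi_i|\le B_i$ and $\ave(f\psi_i)\ge\sigma+1/B_i$ for every $i\in[n]$.

We denote by $D=D(p,r,\sigma)$ the largest length of a $\sigma$-ladder. We denote by $J=J(p,r,\sigma)$ the largest $n$ for which some martingale $(f_i)_{i=0}^n$ on a finite probability space satisfies $\|f_n\|_{L_p}\le1$ and $\|f_i-f_{i-1}\|_{L_r}>\sigma$ for every $i\in[n]$.
\end{defn}

Every ladder admits weights which are all equal. Also $D\le J$, since the martingale $f_i=\ave(f\,|\,\psi_1,\dots,\psi_i)$ satisfies $\ave(f\psi_i)=\ave\big((f_i-f_{i-1})\psi_i\big)$.

\begin{lem}\label{l:count}
Let $\|f\|_{L_p}\le1$, let $\calf_0\subseteq\dots\subseteq\calf_m$ be finite algebras of events, and set $f_j=\ave(f\,|\,\calf_j)$.
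\begin{enumerate}
\item[(a)] For all but at most $J$ indices $j<m$ we have $\|f_{j+1}-f_j\|_{L_r}\le\sigma$.
\item[(b)] For all but at most $D$ indices $j<m$ there is an $\calf_j$-measurable $g$ with $\|f_{j+1}-g\|_{L_r}\le\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $j_1<\dots<j_n$ be the exceptional indices. Conditional expectations are contractions, so every difference of the martingale $f_{j_1},\dots,f_{j_n},f_m$ has $L_r$ norm greater than $\sigma$.

(b) If $j$ is exceptional, then duality in the finite-dimensional space $L_r(\calf_{j+1})$ gives an $\calf_{j+1}$-measurable $\psi$ with $\ave(\psi\,|\,\calf_j)=0$, $\|\psi\|_{L_{r'}}\le1$ and $\ave(f_{j+1}\psi)>\sigma$. These functions, together with $f_m$, form a $\sigma$-ladder.
\end{proof}

\begin{examp}\label{ex:two}
Let $r=2$, and let $E_1,\dots,E_n$ be a partition into events of equal probability which is independent of $\zeta_1$. Then $f=\zeta_1$ and $\psi_i=\sqrt n\,\zeta_1\mathbf 1_{E_i}$ satisfy (L1), (L2) and $\ave(f\psi_i)=n^{-1/2}$.
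\end{examp}

For $r\in\{1,2,p\}$ we define
\begin{equation}\label{e:kappa}
(q,\kappa)=\begin{cases}
(2,\ p-1)&\text{if } r=p\le2,\\[2pt]
\Big(p,\ \displaystyle\min_{t\ne0}\frac{|1+t|^p-1-pt}{|t|^p}\Big)&\text{if } r=p>2,\\[6pt]
(2,\ 1)&\text{if } r=2,\\[2pt]
\big(2,\ \|\Gamma\|_{L_{p'}}^{-2}\big)&\text{if } r=1.
\end{cases}
\end{equation}
For example, $\kappa=1/3$ if $r=p=4$, and $\kappa=\pi/2$ if $(p,r)=(\infty,1)$. The next two results are proved in Appendix A.

\begin{prop}\label{p:values}
The numbers $D$ and $J$ are finite, and the following hold.
\begin{enumerate}
\item[(a)] If $r=2$, then $D=J=\lceil\sigma^{-2}\rceil-1$.
\item[(b)] If $r=1$, then $D$ is the largest $n$ with $\|Z_n\|_{L_{p'}}>\sigma n$, or $0$ if there is none.
\item[(c)] If $r=p$, then $J<\kappa^{-1}\sigma^{-q}$.
\item[(d)] If $r\in\{1,2,p\}$, then $D\sim J\sim\kappa^{-1}\sigma^{-q}$ as $\sigma\to0$.
\end{enumerate}
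\end{prop}

\begin{lem}\label{l:tame}
Let $r\in\{1,2,p\}$, $\ee>0$ and let $m$ be a positive integer. There is $B\ge1$ such that, for all sufficiently small $\sigma$, some $\sigma$-ladder of length at least $(1-\ee)\kappa^{-1}\sigma^{-q}$ has weights $B_i=B$ for $i\le m$ and $B_i=\sigma^{-q-1}$ for $i>m$.
\end{lem}

\section{The main result}

Fix positive integers $k,\ell$ and a growth function $F$. Consider a probability space $\Omega$, $k$-semirings of events $\cals_0\subseteq\cals_1\subseteq\cdots$, and a family $\calc$ of $\ell$ random variables in the unit ball of $L_p$. We call $N\in\nn$ \emph{regularizing} if there exist
\begin{enumerate}
\item[(a)] a partition $\calp\subseteq\cals_N$ of $\Omega$ with $|\calp|\le(k+1)^N$, and
\item[(b)] a finite refinement $\calq$ of $\calp$ contained in some $\cals_i$,
\end{enumerate}
such that for every $f\in\calc$ the functions
\[ f_\str=\ave(f\,|\,\cala_\calp),\qquad f_\err=\ave(f\,|\,\cala_\calq)-f_\str,\qquad f_\unf=f-\ave(f\,|\,\cala_\calq) \]
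satisfy
\begin{equation}\label{e:reg}
\|f_\err\|_{L_r}\le\sigma\quad\text{and}\quad\|f_\unf\|_{\cals_i}\le1/F(i)\ \text{ for every } i\le F(N).
\end{equation}
Let $\Opt=\Opt(k,\ell,\sigma,p,r,F)$ be the least number such that a regularizing $N\le\Opt$ always exists. We define $\Opt_0$ in the same way, except that $f_\str$ may be any $\cala_\calp$-measurable function. Thus $\Opt_0\le\Opt$.

In this notation, \cite[Theorem 3.1]{DKK} asserts that for $r=p\le2$,
\begin{equation}\label{e:old}
\Opt\le F^{(R)}(0),\qquad R=h\big(\lceil\ell\sigma^{-2}(p-1)^{-1}\rceil-1\big),
\end{equation}
where $h(0)=0$ and $h(i+1)=h(i)+\lceil\sigma^2\ell\,F^{(h(i)+2)}(0)^2(p-1)^{-1}\rceil$. For $a>0$ set
\[ G_a(n)=\big\lfloor a\,F(F(n))^2\big\rfloor. \]

\begin{thm}\label{t:main}
Let $k\ge2$, $\ell\ge1$ and $C=1+\ell/(p_0-1)$. There is a constant $c=c(k,\sigma,p,r)>0$ such that for every growth function $F$ we have
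\begin{align}
G_c^{(\ell D)}(0)&\le\Opt\le G_C^{(\ell J)}(0),\label{e:main1}\\
G_c^{(\ell D)}(0)&\le\Opt_0\le G_C^{(\ell D)}(0).\label{e:main2}
\end{align}
The upper bounds also hold for $k=1$. The lower bounds hold even if all the semirings $\cals_i$ are required to coincide.
\end{thm}

By Proposition \ref{p:values}, both sides of \eqref{e:main1} involve exactly $\ell(\lceil\sigma^{-2}\rceil-1)$ iterations when $r=2$, and $(1+o(1))\,\ell\kappa^{-1}\sigma^{-q}$ iterations when $r=p$ or $r=1$. This covers every exponent considered in \cite{DKK}. In \eqref{e:main2} the two numbers of iterations agree for all $p,r$ and $\sigma$.

We do not locate the exact number of iterations for $\Opt$ between $\ell D$ and $\ell J$ when these differ, and we claim no optimality for $k=1$, that is, for algebras. The lower bounds are void if $cF(F(0))^2<1$. Some threshold of this kind is unavoidable: if $p=2$ and $F(F(0))=2$, then $N=0$ is regularizing. The next corollary shows that natural growth functions are large enough.

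\begin{cor}\label{c:poly}
Fix $k\ge2$, positive integers $\ell,d$, and $p,r$ with $r\in\{1,2,p\}$. Let $F(n)=\lceil(n+1)^d/\sigma\rceil$. Then, as $\sigma\to0$,
\[ \ln\ln\Opt=(1+o(1))\,\frac{\ell\,\ln(2d^2)}{\kappa\,\sigma^q}. \]
\end{cor}

\subsection{Proof of the upper bounds}

We need a slightly strengthened weak regularity lemma; compare \cite[Lemma 3.3]{DKK}.

\begin{lem}\label{l:weak}
Let $\calc$ be as above, $\cals$ a $k$-semiring of events, $\calp\subseteq\cals$ a finite partition and $0<\delta\le1$. There are an integer $t\le\ell\delta^{-2}/(p_0-1)$ and a refinement $\calq\subseteq\cals$ of $\calp$ with $|\calq|\le(k+1)^t|\calp|$ such that
\[ \big\|\lambda\cdot\big(f-\ave(f\,|\,\cala_\calq)\big)\big\|_\cals\le\delta \]
for every $f\in\calc$ and every $\cala_\calq$-measurable $\lambda$ with $|\lambda|\le1$.
\end{lem}

\begin{proof}
Start with $\calq=\calp$. If the estimate fails for $f,\lambda$ and a set $S\in\cals$, then split every $Q\in\calq$ into $Q\cap S$ and at most $k$ members of $\cals$ which partition $Q\setminus S$. The function $\lambda\mathbf 1_S$ is now measurable, so the conditional expectation of $f$ has moved by more than $\delta$ in $L_1$, and hence in $L_{p_0}$. By Lemma \ref{l:count} and Proposition \ref{p:values}(c), each $f$ causes at most $J(p_0,p_0,\delta)<\delta^{-2}/(p_0-1)$ such steps.
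\end{proof}

Set $N_j=G_C^{(j)}(0)$ and $\calp_0=\{\Omega\}$. Given $\calp_j\subseteq\cals_{N_j}$ with $|\calp_j|\le(k+1)^{N_j}$, let $\calp_{j+1}$ be the refinement provided by Lemma \ref{l:weak} for $\cals=\cals_{F(N_j)}$ and $\delta=1/F(F(N_j))$. Both $F(N_j)$ and $N_j+t$ are at most $N_{j+1}$, so $\calp_{j+1}\subseteq\cals_{N_{j+1}}$ and $|\calp_{j+1}|\le(k+1)^{N_{j+1}}$.

For every $j$, the choice $(N,\calp,\calq)=(N_j,\calp_j,\calp_{j+1})$ satisfies the second estimate in \eqref{e:reg}. By Lemma \ref{l:count}(a), some $j\le\ell J$ satisfies the first one for all $f\in\calc$. If $f_\str$ may be chosen freely, then Lemma \ref{l:count}(b) gives such a $j\le\ell D$. \qed

\begin{rem}
If $r=p\le2$, then each round may be interrupted as soon as some conditional expectation has moved by more than $\sigma$, as in \cite[Lemma 3.4]{DKK}. This replaces $G_C$ in \eqref{e:main1} by $\widetilde G(n)=\max\{F(n),\,n+\lceil\sigma^2\ell F(F(n))^2/(p-1)\rceil\}$. By induction $\widetilde G^{(j)}(0)\le F^{(h(j))}(0)$, so the resulting bound never exceeds \eqref{e:old}, however slowly $F$ grows.
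\end{rem}

\subsection{Proof of the lower bounds}

We will encode a ladder in the correlations of two Gaussian vectors. For $\rho\in(-1,1)^d$ let $\gamma_\rho$ be the law of $(X,Y)\in\rr^d\times\rr^d$, where the pairs $(X_a,Y_a)$ are independent and each is a standard Gaussian pair with correlation $\rho_a$. Thus $\gamma_0=\gamma\otimes\gamma$, where $\gamma$ is the standard Gaussian measure. We write $\KL$ for relative entropy.

Hadar, Liu, Polyanskiy and Shayevitz \cite{HLPS} proved an inequality similar to the next one for transcripts of communication protocols; see also the Gap-Hamming bound \cite{CR}. A partition into rectangles need not come from a protocol, and we argue by transportation instead.

\begin{lem}\label{l:gauss}
Let $\calp$ be a finite partition of $\rr^d\times\rr^d$ into Borel rectangles $A\times A'$, and let $\rho_*=\max_a|\rho_a|$. Then
\begin{equation}\label{e:KL}
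\sum_{P\in\calp}\gamma_0(P)\ln\frac{\gamma_0(P)}{\gamma_\rho(P)}\le\frac{2\rho_*^2}{1-\rho_*^2}\,\ln|\calp|.
\end{equation}
In particular, if $\rho_*\le1/2$, then $\sum_{P\in\calp}|\gamma_\rho(P)-\gamma_0(P)|\le3\rho_*\sqrt{\ln|\calp|}$.
\end{lem}

\begin{proof}
We have $d\gamma_\rho/d\gamma_0=e^{I+\Lambda}$, where
\[ I=\KL(\gamma_\rho\|\gamma_0)=-\frac12\sum_a\ln(1-\rho_a^2),\qquad
\Lambda(x,y)=\sum_a\frac{2\rho_ax_ay_a-\rho_a^2(x_a^2+y_a^2)}{2(1-\rho_a^2)}. \]
Null cells can be ignored. Fix a cell $P=A\times A'$ of positive measure, and let $\gamma_A$ be $\gamma$ conditioned on $A$. Talagrand's inequality \cite{Tal} states that the quadratic transportation cost from $\gamma$ to a probability measure $\mu$ is at most $2\,\KL(\mu\|\gamma)$, and this cost is attained by a map \cite{Br}. So there are maps $x\mapsto x+u(x)$ and $y\mapsto y+v(y)$ which push $\gamma$ to $\gamma_A$ and $\gamma_{A'}$ respectively, and such that
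\begin{equation}\label{e:T2}
\ave|U|^2+\ave|V|^2\le2\ln\big(1/\gamma_0(P)\big),
\end{equation}
where $(X,Y)$ has law $\gamma_\rho$, $U=u(X)$ and $V=v(Y)$.

Let $\nu$ be the law of $(X+U,Y+V)$. Relative entropy does not increase under maps, so $\KL(\nu\|\gamma_A\otimes\gamma_{A'})\le I$. By the Gibbs variational inequality,
\[ \ln\frac{\gamma_\rho(P)}{\gamma_0(P)}=I+\ln\int e^\Lambda\,d(\gamma_A\otimes\gamma_{A'})\ge\int\Lambda\,d\nu=\ave\Lambda(X+U,Y+V). \]
We have $\ave(X_aY_a)=\rho_a$, $\ave(U_aY_a)=\rho_a\ave(U_aX_a)$ and $\ave(X_aV_a)=\rho_a\ave(Y_aV_a)$. Hence, on expanding, all terms containing $X_a$ or $Y_a$ cancel, and the last expectation equals $\ave\Lambda(U,V)$. Next, expansion in Hermite polynomials gives the maximal correlation inequality
\[ |\mathrm{Cov}(U_a,V_a)|\le\rho_*\|U_a\|_{L_2}\|V_a\|_{L_2}\le\rho_*(\ave U_a^2+\ave V_a^2)/2. \]
Together with \eqref{e:T2}, this yields
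\[ \ln\frac{\gamma_\rho(P)}{\gamma_0(P)}\ge\sum_a\frac{\rho_a}{1-\rho_a^2}\,\ave U_a\,\ave V_a-\frac{2\rho_*^2}{1-\rho_*^2}\ln\frac1{\gamma_0(P)}. \]
Multiply by $\gamma_0(P)$ and sum over $P$. Since $\gamma_0(P)\,\ave U_a\,\ave V_a=\int_Px_ay_a\,d\gamma_0$ and $\calp$ is a partition, the first terms add up to zero. The entropy of $\calp$ is at most $\ln|\calp|$, and \eqref{e:KL} follows. The last assertion follows from Pinsker's inequality.
\end{proof}

\begin{lem}\label{l:lower}
Let $k\ge2$. Given a $\sigma$-ladder of length $n\ge1$ with weights, set $L=\ell n$ and let $B_1\le\dots\le B_L$ list each weight $\ell$ times. Suppose that $N_0=0$ and that the integers $1\le N_1\le\dots\le N_L$ satisfy
\begin{equation}\label{e:Ni}
N_i\ln(k+1)\le10^{-6}B_i^{-10}F(F(N_{i-1}))^2\qquad(i\in[L]).
\end{equation}
Then $\Opt_0\ge N_L$, as witnessed by a constant sequence of semirings.
\end{lem}

\begin{proof}
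Take $\ell$ independent copies of the ladder on a finite probability space $T$, and let $\calc$ consist of the $\ell$ copies of $f$. List the copies of $\psi_1$, then those of $\psi_2$, and so on, and rename this list $\psi_1,\dots,\psi_L$. It satisfies (L1), and for each $i$ some $f\in\calc$ has $\ave(f\psi_i)\ge\sigma+1/B_i$. For $t\in T$ set
\[ \delta_i=\frac1{F(F(N_{i-1}))},\qquad\beta_i=16B_i\delta_i,\qquad\rho_i(t)=\sin\Big(\frac\pi2\beta_i\psi_i(t)\Big). \]
By \eqref{e:Ni},
\begin{equation}\label{e:rho}
|\rho_i(t)|\le\frac\pi2\beta_iB_i\le\frac{0.03\,B_i^{-3}}{\sqrt{N_i\ln(k+1)}}\le0.03.
\end{equation}
Choose an integer $m$ with $\sqrt m\ge8B_i^2/\beta_i$ for all $i$, and let $\Omega=T\times(\rr^m)^L\times(\rr^m)^L$. A random point $(t,X,Y)$ is drawn as follows. First draw $t\in T$. Given $t$, the pairs $(X_{i,a},Y_{i,a})$, where $i\in[L]$ and $a\in[m]$, are independent standard Gaussian pairs with correlation $\rho_i(t)$. Every $\cals_j$ is the semiring
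\[ \cals=\{T\times A\times A': A,A'\subseteq(\rr^m)^L\text{ Borel}\}. \]

Suppose that some $N<N_L$ is regularizing in the sense of $\Opt_0$, with partitions $\calp$ and $\calq$. Select $i$ with $N_{i-1}\le N<N_i$, write $B=B_i$, and select $f\in\calc$ with $\ave(f\psi_i)\ge\sigma+1/B$. Since $|f|\le B$, truncating $f_\str$ to $[-B,B]$ does not increase $|f_\err|$. So we may assume that $|f_\str|\le B$. We test each part of $f$ against $\psi_i$.

\emph{The structured part.} Let $\ave'$ denote expectation in the model in which $\rho_j$ is replaced by $0$ for all $j\ge i$. In that model, the law of $(X,Y)$ given $t$ depends only on $\psi_1(t),\dots,\psi_{i-1}(t)$. As $f_\str$ is a function of $(X,Y)$, property (L1) gives $\ave'(f_\str\psi_i)=0$.

Now condition on $t$ and on the blocks $X_j,Y_j$ with $j<i$. These have the same joint law in both models. The sections of the cells of $\calp$ partition the remaining coordinates into at most $|\calp|$ rectangles, and $\ln|\calp|\le N_j\ln(k+1)$ for every $j\ge i$. By Lemma \ref{l:gauss} and \eqref{e:rho}, the two conditional distributions of the cell are at $\ell_1$ distance at most $0.09B^{-3}$. Since $|f_\str\psi_i|\le B^2$, we obtain
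\[ |\ave(f_\str\psi_i)|\le1/(10B). \]

\emph{The uniform part.} Set $\widehat\psi=(m\beta_i)^{-1}\sum_{a=1}^m\sgn(X_{i,a})\sgn(Y_{i,a})$. The signs of a Gaussian pair with correlation $\rho$ have correlation $(2/\pi)\arcsin\rho$. Hence $\ave(\widehat\psi\,|\,t)=\psi_i(t)$, and by conditional independence,
\[ \|\widehat\psi-\psi_i\|_{L_2}\le(\beta_i\sqrt m)^{-1}\le1/(8B^2). \]
Each product of signs is a signed sum of the indicators of four members of $\cals$. Moreover, $\|f_\unf\|_\cals\le1/F(F(N))\le\delta_i$ and $|f_\unf|\le2B$. Therefore
\[ |\ave(f_\unf\psi_i)|\le\frac{4\delta_i}{\beta_i}+\frac{2B}{8B^2}=\frac1{2B}. \]

Finally, $|\ave(f_\err\psi_i)|\le\sigma$ by H\"older's inequality. The three estimates add up to $\ave(f\psi_i)<\sigma+1/B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
It remains to show that $\Opt_0\ge G_c^{(\ell D)}(0)$, and we may assume that $D\ge1$. Take a $\sigma$-ladder of length $D$ with all weights equal to some $B$, and set $c=10^{-6}B^{-10}/\ln(k+1)$. The sequence $N_i=G_c^{(i)}(0)$ is nondecreasing. Either it vanishes identically or Lemma \ref{l:lower} applies to it.
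\end{proof}

\begin{proof}[Proof of Corollary \ref{c:poly}]
Set $s=2d^2$. For small $\sigma$ we have
\[ \sigma^{-2}(n+1)^s\le F(F(n))^2\le\sigma^{-4d-4}(n+1)^s. \]
Thus $\ln(G_C^{(j)}(0)+1)=O\big(s^j\ln(1/\sigma)\big)$, and the upper bound follows from \eqref{e:main1} and Proposition \ref{p:values}(d).

For the lower bound, fix $\ee>0$, set $a=10(q+1)$ and $m=\lceil a\rceil+1$, and take the ladder of Lemma \ref{l:tame}. Let $N_i=\lceil\sigma^{-i}\rceil$ for $i\in[m]$ and $N_i=\lfloor\sigma^a(N_{i-1}+1)^s\rfloor$ for $i>m$. Then \eqref{e:Ni} holds for small $\sigma$. The numbers $u_i=\sigma^a(N_i+1)$ satisfy $u_m\ge1/\sigma$ and, since $s\ge2$, also $u_i\ge u_{i-1}^s$ for $i>m$. So $(N_i)$ is increasing, and Lemma \ref{l:lower} gives $\ln\ln(\Opt+1)\ge(L-m)\ln s$, where $L\ge(1-\ee)\ell\kappa^{-1}\sigma^{-q}$.
\end{proof}

\section{Applications}

\subsection{$L_p$ graphons}

A \emph{graphon} is a symmetric integrable function on the square of a probability space $\Omega$. For a finite measurable partition $\calr$ of $\Omega$, let $\calr^2$ be the product partition and $W_\calr=\ave(W\,|\,\cala_{\calr^2})$. Let $\Str=\Str(\sigma,p,r,F)$ be the least number such that every graphon $W$ with $\|W\|_{L_p}\le1$ admits a partition $\calr$ with $|\calr|\le\Str$ and a graphon $U$ with
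\begin{equation}\label{e:strong}
\|W-U\|_{L_r}\le\sigma\quad\text{and}\quad\|U-U_\calr\|_\square\le1/F(|\calr|).
\end{equation}
For $r=p\le2$, this is the optimal bound in \cite[Corollary 4.5]{DKK}. Set
\[ H_a(n)=\big\lfloor\exp\big(aF(n)^2\big)\big\rfloor. \]

\begin{thm}\label{t:graphon}
Let $C=1+2/(p_0-1)$. There is $c=c(\sigma,p,r)>0$ such that for every growth function $F$,
\[ H_c^{(D)}(1)\le\Str\le H_C^{(D)}(1). \]
If $(p,r)=(\infty,1)$, then the same holds with the additional requirement $|U|\le1$.
\end{thm}

The measure in Lemma \ref{l:lower} is not a product measure, so the lower bound needs a different way to plant a ladder.

\begin{lem}\label{l:graphon}
Suppose that a $\sigma$-ladder of length $L\ge1$ has weights $B_1,\dots,B_L$, that $M_0=1$, and that the integers $2\le M_1\le\dots\le M_L$ satisfy
\[ \ln M_i\le10^{-12}B_i^{-18}F(M_{i-1})^2\qquad(i\in[L]). \]
Then $\Str>M_L$.
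\end{lem}

\begin{proof}
After conditioning, we may assume that $f=\Phi(\psi_1,\dots,\psi_L)$ for some function $\Phi$. Let $n_i$ be the least power of $2$ with $n_i\ge5000B_i^{10}\ln M_i$. Then $n_i$ divides $n_{i+1}$, and
\begin{equation}\label{e:ni}
\sqrt{n_i}\le10^{-4}B_i^{-4}F(M_{i-1}).
\end{equation}
Divide $[0,1)$ into $n_i$ equal intervals, which we call \emph{$i$-intervals}. Choose random functions $x_1,\dots,x_L$ on $[0,1)$ successively, as follows. The function $x_i$ is constant on $i$-intervals. Given $x_1,\dots,x_{i-1}$, its $n_i$ values are independent, and $x_i(y)$ has the law of $\psi_i$ conditioned on $\psi_j=x_j(y)$ for all $j<i$. Let $\mathcal X$ be the finite probability space of the tuples $x=(x_1,\dots,x_L)$. For each fixed $y$, the vector $x(y)$ is distributed as $(\psi_1,\dots,\psi_L)$.

Let $\Omega=[0,1)\times\mathcal X\times[0,1)$ with the product measure. For $\omega=(\alpha,x,y)$ and $\omega'=(\alpha',x',y')$ with $\alpha<\alpha'$ set
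\[ W(\omega,\omega')=W(\omega',\omega)=\Phi(x(y')), \]
and set $W=0$ if $\alpha=\alpha'$. Then $W$ is a graphon with the same law as $f$.

Suppose that \eqref{e:strong} holds with $|\calr|\le M_L$, and select $i\in[L]$ with $M_{i-1}\le|\calr|\le M_i$. Write $B=B_i$, $n=n_i$, $\tau=1/(10B)$ and $K=\lceil10B\rceil+1\le12B$. Cut $\Omega$ into $K$ equal slabs according to the value of $\alpha$. By averaging and symmetry, there are slabs $\Omega_1$ and $\Omega_2$, the first preceding the second, such that on $\Omega_1\times\Omega_2$ with the normalized measure,
\begin{equation}\label{e:block}
\|W-U\|_{L_r}\le\frac{K\sigma}{K-1}\le(1+\tau)\sigma,\qquad\|U-U_\calr\|_\square\le\frac{K^2}{F(M_{i-1})}.
\end{equation}
From now on we work on this block. The function $\psi(\omega,\omega')=x_i(y')$ satisfies $\ave(W\psi)\ge\sigma+1/B$ and $\|\psi\|_{L_{r'}}\le1$.

View $x_i$ as a vector in $\rr^n$. By (L1), conditional independence and Hoeffding's lemma, $\ave e^{\langle v,x_i\rangle}\le e^{B^2|v|^2/2}$ for every $v\in\rr^n$. Let $A$ be a non-null trace on $\Omega_1$ of a cell of $\calr$, and set $v_A=\ave(x_i\,|\,A)$. Jensen's inequality with $v=v_A/B^2$ gives the standard bound $|v_A|^2\le2B^2\ln(1/\pp(A))$. Hence the function defined by $\bar\psi(\omega,\omega')=v_A(y')$ for $\omega\in A$ satisfies
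\[ \|\bar\psi\|_{L_2}\le B\sqrt{2\ln|\calr|/n}\le1/(50B^4). \]
Our test function is $\phi=(\psi-\bar\psi)\mathbf 1_{\{|\bar\psi|\le\tau\}}$. Since $|\phi-\psi|\le(B/\tau)|\bar\psi|$ and $|W|\le B$,
\begin{equation}\label{e:test}
\ave(W\phi)\ge\sigma+4/(5B).
\end{equation}

For fixed $\omega'$, the function $\phi$ has mean zero on every $A$, so $\ave(U_\calr\phi)=0$. Since $|\phi|\le|\psi|+\tau$, we also have
\[ \ave\big((W-U)\phi\big)\le(1+\tau)^2\sigma\le\sigma+1/(4B). \]
Finally, let $h=U-U_\calr$, and let $h_b(\omega)$ be the integral of $h(\omega,\cdot)$ over the set where $y'$ lies in the $b$-th $i$-interval. The function $\phi(\omega,\cdot)$ is constant on each of these $n$ sets, and $|\phi|\le2B$. As in Littlewood's mixed-norm inequality, the Cauchy--Schwarz and Khintchine inequalities give
\[ \ave(h\phi)\le2B\,\ave_\omega\sum_b|h_b(\omega)|\le2B\sqrt{3n}\ \ave_\zeta\ave_\omega\Big|\sum_b\zeta_bh_b(\omega)\Big|\le8B\sqrt{3n}\,\|h\|_\square. \]
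By \eqref{e:ni} and \eqref{e:block}, this is at most $1/(5B)$. Altogether $\ave(W\phi)\le\sigma+9/(20B)$, which contradicts \eqref{e:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graphon}]
If $D\ge1$, take a ladder of length $D$ with all weights equal to $B$, and set $c=10^{-12}B^{-18}$. The sequence $H_c^{(i)}(1)$ is either constant or satisfies the hypothesis of Lemma \ref{l:graphon}. This gives the lower bound.

For the upper bound let $M_j=H_C^{(j)}(1)$ and $\calr_0=\{\Omega\}$. Run the proof of Lemma \ref{l:weak} with $\delta=1/F(M_j)$, at each step refining the partition of $\Omega$ by both sides of the offending rectangle. A step multiplies the number of cells by at most $4$. So we obtain a refinement $\calr_{j+1}$ of $\calr_j$ with $|\calr_{j+1}|\le M_{j+1}$ and $\|\lambda(W-W_{\calr_{j+1}})\|_\square\le1/F(M_j)$ for every step function $\lambda$ on $\calr_{j+1}^2$ with $|\lambda|\le1$.

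By Lemma \ref{l:count}(b), there are $j\le D$ and a step function $g$ on $\calr_j^2$ such that $w=W_{\calr_{j+1}}$ satisfies $\|w-g\|_{L_r}\le\sigma$. We may symmetrize $g$. Then $\calr=\calr_j$ and $U=g+W-w$ satisfy $U_\calr=g$ and \eqref{e:strong}.

If $(p,r)=(\infty,1)$, then truncate $g$ to $[-1,1]$ and take instead $U=g+\lambda(W-w)$. Here $\lambda=(1+g)/(1+w)$ where $g<w$, $\lambda=(1-g)/(1-w)$ where $g>w$, and $\lambda=1$ elsewhere. On each cell of $\calr_{j+1}^2$ we have $1+U=\lambda(1+W)$ or $1-U=\lambda(1-W)$, with $0\le\lambda\le1$. So $|U|\le1$ and $W-U$ does not change sign on the cell. It follows that $\|W-U\|_{L_1}=\|w-g\|_{L_1}\le\sigma$, and again $U_\calr=g$.
\end{proof}

\subsection{Tower heights}

Let $\log^*M$ be the least height of a tower of twos which is at least $M$.

\begin{cor}\label{c:tower}
Fix $d\ge1$ and $p,r$ with $r\in\{1,2,p\}$. Let $F=F_\sigma$ be growth functions with $n/(2\sigma)\le F(n)\le(n/\sigma)^d$ for every $n\ge1$. Then, as $\sigma\to0$,
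\[ \log^*\Str=(1+o(1))\,\kappa^{-1}\sigma^{-q}. \]
In particular, the optimal bound in \eqref{e:model} has tower height $(1+o(1))/(2\pi\ee^2)$.
\end{cor}

\begin{proof}
For small $\sigma$, Lemma \ref{l:graphon} applies to the ladder of Lemma \ref{l:tame} with $m=1$, and to $M_1=\lfloor e^{1/\sigma}\rfloor$ and $M_{i+1}=2^{M_i}$. This gives the lower bound. Next, with $a=4d+1$, we have $H_C(M)^a\le2^{M^a}$ whenever $\sigma$ is small and $M\ge1/\sigma$. Hence $\log^*\Str\le D+\log^*(\lceil1/\sigma\rceil^a)$, and Proposition \ref{p:values}(d) gives the upper bound. For the last assertion, pass to $2W-1$, take $(p,r,\sigma)=(\infty,1,2\ee)$, and round the function $n^2/\sigma$ up and down.
\end{proof}

\begin{rem}
The same count improves the tower height $2+\ee^{-2}/16$ in the upper bound of \cite{FL} for Szemer\'edi's lemma. There, a partition with $M$ parts and irregularity greater than $\ee|V|^2$ is refined into at most $M2^{M+1}$ parts so that the witnessing rectangles become measurable. The resulting martingale difference has mean zero on each old cell, so its $L_1$ norm exceeds $2\ee$. The height is therefore at most $2+J(\infty,1,4\ee)=(1+o(1))\,\ee^{-2}/(8\pi)$. We do not know whether this constant is optimal.
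\end{rem}

\appendix

\section{Extremal martingales}

We prove Proposition \ref{p:values} and Lemma \ref{l:tame}.

\subsection*{A.1}

We begin with upper bounds for $J$. Let $(f_i)_{i=0}^n$ be a martingale as in Definition \ref{d:ladder}, with filtration $(\calf_i)$ and differences $d_i$. If $r=p$, then
\begin{equation}\label{e:conv}
\|f_{i-1}\|_{L_p}^q+\kappa\|d_i\|_{L_p}^q\le\|f_i\|_{L_p}^q.
\end{equation}
For $p\le2$ this is the inequality of Ricard and Xu \cite{RX}. For $p>2$, the ratio in \eqref{e:kappa} is positive, tends to $\infty$ at $0$ and to $1$ at $\pm\infty$, and is less than $1$ for large negative $t$. So the minimum is attained and $0<\kappa<1$. (The same constant occurs in \cite{FS}.) By homogeneity, $|a+b|^p\ge|a|^p+p|a|^{p-2}ab+\kappa|b|^p$ for all real $a,b$, and integration gives \eqref{e:conv}.

Summing \eqref{e:conv} proves part (c). Finiteness follows, since $J(p,r,\sigma)\le J(s,s,\sigma)$ for $s=\max\{r,p_0\}$. In particular $J(p,2,\sigma)<\sigma^{-2}$, and Example \ref{ex:two} then yields part (a).

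Let $r=1$. For $p=\infty$ the asymptotic behavior of $J$ goes back to Mertens and Zamir \cite{MZ}; we use the duality approach of De Meyer \cite{DM}. The martingale differences $\eta_i=\sgn d_i-\ave(\sgn d_i\,|\,\calf_{i-1})$ are bounded by $2$, have conditional variance at most $1$, and satisfy
\begin{equation}\label{e:dual}
\sigma n<\sum_i\|d_i\|_{L_1}=\ave\Big(f_n\sum_i\eta_i\Big)\le\Big\|\sum_i\eta_i\Big\|_{L_{p'}}.
\end{equation}
Let $\varphi$ be convex with bounded third derivative. Replace $\eta_n,\dots,\eta_1$, in this order, by independent standard normal variables. By Taylor's formula and $\varphi''\ge0$, each replacement decreases $\ave\varphi(n^{-1/2}\sum_i\eta_i)$ by at most $O(n^{-3/2})$. So this expectation is at most $\ave\varphi(\Gamma)+O(n^{-1/2})$. By Azuma's inequality the normalized sums have uniformly subgaussian tails, so we may let $\varphi$ approximate $|x|^{p'}$. Thus the right-hand side of \eqref{e:dual} is at most $(\|\Gamma\|_{L_{p'}}+o(1))\sqrt n$. This completes the proof of the upper bounds in part (d).

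\subsection*{A.2}

We turn to part (b). If $|\psi|\le1$, $\ave\psi=0$ and $\varphi$ is convex, then $\ave\varphi(\psi)\le\ave\varphi(\zeta_1)$. Applying this conditionally to $\psi_n,\dots,\psi_1$, we see that every $\sigma$-ladder for $r=1$ satisfies
\[ \sigma n<\|\psi_1+\dots+\psi_n\|_{L_{p'}}\le\|Z_n\|_{L_{p'}}. \]
Conversely, choose a function $f$ of $Z_n$ with $\|f\|_{L_p}\le1$ and $\ave(fZ_n)=\|Z_n\|_{L_{p'}}$. By symmetry, $\ave(f\zeta_i)=\|Z_n\|_{L_{p'}}/n$ for every $i$. So $(f,\zeta_1,\dots,\zeta_n)$ is a $\sigma$-ladder whenever $\|Z_n\|_{L_{p'}}>\sigma n$.

\subsection*{A.3}

It remains to prove Lemma \ref{l:tame}, which also gives the lower bounds in part (d). Fix $0<\theta<1/4$; implied constants may depend on $p,r,\theta$. We claim that for all large $n$ there are $f$ and at least $(1-\theta)n$ functions $\psi_j$ which satisfy (L1), (L2) and
\begin{equation}\label{e:claim}
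|f|=O(1),\qquad|\psi_j|=O(n),\qquad\ave(f\psi_j)\ge(1-2\theta)(\kappa n)^{-1/q}.
\end{equation}

For $r=2$ this is Example \ref{ex:two}. For $r=1$, choose a bounded continuous $\varphi$ with $\|\varphi(\Gamma)\|_{L_p}=1$ and $\ave(\Gamma\varphi(\Gamma))\ge(1-\theta)\|\Gamma\|_{L_{p'}}$. Let $f$ be $\varphi(Z_n/\sqrt n)$, normalized in $L_p$, and let $\psi_j=\zeta_j$. Then \eqref{e:claim} follows from symmetry and the central limit theorem.

Let $r=p$ and $n_0=\lfloor\theta n\rfloor$. Define independent variables $\xi_j$, for $n_0<j\le n$, as follows. If $p\le2$, let $\xi_j=(\kappa j)^{-1/2}\zeta_j$. If $p>2$, let $t$ attain the minimum in \eqref{e:kappa} and let $\xi_j=t(\mathbf 1_{E_j}-\pp(E_j))$, where $\pp(E_j)=(\kappa|t|^pj)^{-1}$. In both cases the $\xi_j$ are uniformly bounded and have mean zero, and Taylor expansion gives
\begin{gather*}
\|1+\xi_j\|_{L_p}^q=1+j^{-1}+O(j^{-2}),\qquad\ave|1+\xi_j|^{p+1}=1+O(j^{-1}),\\
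\ave\xi_j^2/\|\xi_j\|_{L_{p'}}=(1+o(1))(\kappa j)^{-1/q}.
\end{gather*}
So the martingale $g_j=\prod_{n_0<i\le j}(1+\xi_i)$ satisfies $\|g_j\|_{L_p}\ge1$ and, uniformly in $j$,
\[ \|g_{j-1}\|_{L_p}/\|g_n\|_{L_p}=(1+o(1))(j/n)^{1/q}. \]
Also, $g^*=\max_j|g_j|$ satisfies $\ave(g^*)^{p+1}=O(1)$ by Doob's inequality.

For $b\ge1$, let $\chi_j$ be the indicator of the event that $|g_i|\le b$ for all $i<j$. Then $\ave\big((1-\chi_j)|g_{j-1}|^p\big)\le\ave(g^*)^{p+1}/b$. So we can fix $b=O(1)$ with $\|\chi_jg_{j-1}\|_{L_p}\ge(1-\theta)\|g_{j-1}\|_{L_p}$ for all $j$. Set
\[ f=\frac{1+\sum_j\chi_jg_{j-1}\xi_j}{\|g_n\|_{L_p}},\qquad
\psi_j=\frac{\chi_j|g_{j-1}|^{p-1}\sgn g_{j-1}}{\|\chi_jg_{j-1}\|_{L_p}^{p-1}}\cdot\frac{\xi_j}{\|\xi_j\|_{L_{p'}}}. \]
The numerator of $f$ is the martingale $(g_j)$ stopped on leaving $[-b,b]$, so $\|f\|_{L_p}\le1$ and $|f|=O(1)$. The $\psi_j$ are martingale differences with $\|\psi_j\|_{L_{p'}}=1$ and $|\psi_j|=O(n)$. Finally,
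\[ \ave(f\psi_j)=\frac{\|\chi_jg_{j-1}\|_{L_p}}{\|g_n\|_{L_p}}\cdot\frac{\ave\xi_j^2}{\|\xi_j\|_{L_{p'}}}\ge(1-\theta-o(1))(\kappa n)^{-1/q}, \]
and the claim is proved.

Now apply the claim with $n=\lfloor(1-4\theta)^q\kappa^{-1}\sigma^{-q}\rfloor$. Place $m$ new independent signs $\zeta'_1,\dots,\zeta'_m$ in front of the $\psi_j$, and replace $f$ by $\tilde f=(1-\theta)f+(\theta/m)\sum_i\zeta_i'$. Then $\|\tilde f\|_{L_p}\le1$, $\ave(\tilde f\zeta_i')=\theta/m$ and $\ave(\tilde f\psi_j)\ge(1+\theta)\sigma$. Let $B\ge2m/\theta$ be a bound for $|\tilde f|$ which does not depend on $\sigma$. For small $\sigma$ we have obtained a $\sigma$-ladder with the weights required in Lemma \ref{l:tame}. Its length is at least $(1-\theta)n$, which suffices if $\theta$ is small in terms of $\ee$. \qed

\end{document}
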